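\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\data}{data}
\newcommand{\Near}{\mathsf{Near}}
\newcommand{\Node}{\mathsf{Node}}
\newcommand{\Anchor}{\mathsf{Anchor}}

\title{On the Limits of Decidability for\\ Presburger Arithmetic with Powers of Two Bases}
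\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karimov, Luca, Nieuwveld, Ouaknine and Worrell proved that the existential theory of $\langle\Z;0,1,<,+,\alpha^\N,\beta^\N\rangle$ is decidable for all integers $\alpha,\beta>1$. We show that decidability persists when the exponents are shared between the two bases and are subject to arbitrary Presburger constraints. For multiplicatively independent $\alpha,\beta$ we then settle the two questions left open by those authors, both in the negative. First, multiplication is existentially definable in $\langle\N;0,1,<,+,x\mapsto\alpha^x,x\mapsto\beta^x\rangle$, so the existential theory of this structure is undecidable. Second, the $\exists\forall^*$ fragment of the theory of $\langle\Z;0,1,<,+,\alpha^\N,\beta^\N\rangle$ is undecidable.
\end{abstract}

\section{Introduction}

Presburger arithmetic, the theory of $\langle\Z;0,1,<,+\rangle$, is decidable \cite{presburger}. It stays decidable if one adds the predicate $\alpha^\N=\{\alpha^n:n\in\N\}$ for an integer $\alpha>1$, or even the function $x\mapsto\alpha^x$ on $\N$ \cite{semenov80,semenov84}. Two multiplicatively independent bases behave very differently. Villemaire \cite{villemaire} obtained undecidability from the B\"uchi functions $V_\alpha$ and $V_\beta$, where $V_\gamma(x)$ is the largest power of $\gamma$ dividing $x$. Hieronymi and Schulz \cite{hs} obtained it already for
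\[
\M_1=\langle\Z;0,1,<,+,\alpha^\N,\beta^\N\rangle,
\]
although multiplication is not definable in this structure \cite{schulz}.

Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite{klnow} showed that the existential fragment of the theory of $\M_1$ is decidable and that the $\exists^*\forall^*\exists^*$ fragment is not. They left two questions open. One concerns the $\exists^*\forall^*$ fragment, and is again listed as open in \cite{kno}. The other concerns the existential theory of
\[
\M_2=\langle\N;0,1,<,+,x\mapsto\alpha^x,x\mapsto\beta^x\rangle,
\]
for which they showed that a decision procedure would answer hard questions about the digits of $\log_\alpha\beta$. Since then, Hieronymi, Reitmeir and Wang \cite{hrw} have axiomatised the universal theory of $\M_1$ and decided its order-free reduct. Nieuwveld \cite{nieuwveld} has extended existential decidability to $V_\alpha,V_\beta$ for coprime bases.

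The languages in these decidability results have no symbol for adding exponents, or for giving a power of $\alpha$ and a power of $\beta$ the same exponent. \textbf{Our main decidability result allows both.} For a tuple $\mathbf n$ we write $\alpha^{\mathbf n}=(\alpha^{n_1},\dots,\alpha^{n_l})$.

\begin{theorem}\label{thm:main}
Given integers $\alpha,\beta>1$ and Presburger formulas $\Phi$ and $\Psi$, in $l$ and $2l$ free variables respectively, one can decide whether some $\mathbf n\in\N^l$ satisfies
\[
\Phi(\mathbf n)\;\land\;\Psi(\alpha^{\mathbf n},\beta^{\mathbf n}).
\]
\end{theorem}

The main theorem of \cite{klnow} is the case in which $\Phi$ is trivial and each $n_i$ is used with one base only. Theorem~\ref{thm:main} also covers, for example, all Boolean combinations of comparisons $P(\alpha^{\mathbf n})>Q(\beta^{\mathbf n})$ with $P,Q$ integer polynomials. It does not cover B\"uchi functions, so it complements \cite{nieuwveld}. As in \cite{klnow}, the tools are Baker's theorem, Kronecker's theorem and the elimination of variables from linear inequalities. The induction is different, and it treats equations and inequalities together.

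What separates Theorem~\ref{thm:main} from the existential theory of $\M_2$ is that an exponent may not be compared with a power. This restriction cannot be removed.

\begin{theorem}\label{thm:functions}
Let $\alpha,\beta>1$ be multiplicatively independent integers. Then the graph of multiplication is existentially definable in $\M_2$. Hence the existential theory of $\M_2$ is undecidable.
\end{theorem}

Nor can a quantifier alternation be allowed, even in $\M_1$.

\begin{theorem}\label{thm:alternation}
Let $\alpha,\beta>1$ be multiplicatively independent integers. There is an $\ell$ such that it is undecidable whether a given sentence $\exists x\,\forall y_1\cdots\forall y_\ell\colon\chi$, with $\chi$ quantifier-free, holds in $\M_1$.
\end{theorem}

This completes the classification of the fragments of $\M_1$ by the number of quantifier blocks: one block is decidable, and two are not. All three theorems are unconditional. We do not resolve the existential theory of three or more independent power predicates, which remains open \cite{bacik}. Our decision procedure needs at most two terms of an expression to compete for dominance, and this fails for $2^a+3^b-5^c$.

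\section{Mathematical background}

Throughout, $0\in\N$ and $\|\cdot\|$ is the supremum norm. Laurent polynomials have rational coefficients. Except in Section~\ref{sec:reduction}, $\alpha,\beta>1$ are multiplicatively independent integers, that is, $\theta=\log\beta/\log\alpha$ is irrational.

\subsection{Logical theories}

A \emph{Presburger formula} is a first-order formula over $\langle\Z;0,1,<,+\rangle$. Every such formula is effectively equivalent to a Boolean combination of linear inequalities and congruences with fixed moduli \cite{presburger}. We use two undecidable problems: truth of existential sentences in $\langle\N;0,1,+,\times\rangle$ \cite{matiyasevich}, and halting of two-counter machines started with empty counters \cite[Chapter~14]{minsky}.

\subsection{Number theory}

By the Gelfond--Schneider theorem \cite{baker}, $\theta$ is transcendental. So $\Q(\theta)$ is an ordered field with decidable equality and order, and we can carry out linear algebra and linear programming over it.

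We use two forms of Kronecker's theorem \cite{cassels}.
\begin{itemize}
\item[(K1)] For every $N$, the set $\{\alpha^m/\beta^n:m,n\ge N\}$ is dense in $(0,\infty)$.
\item[(K2)] Let $g\colon\R^r\to\R^J$ be linear. If no non-zero real linear combination of the components of $g$ is integer-valued on $\Z^r$, then $g(\Z^r)$ is dense in $g(\R^r)$.
\end{itemize}

The height of a non-zero rational $\rho=a/b$ in lowest terms is $h(\rho)=\log\max\{|a|,|b|\}$. Matveev's version of Baker's theorem \cite[Corollary~2.3]{matveev}, applied to three logarithms of which the last has coefficient $1$, gives the following.

\begin{theorem}\label{thm:matveev}
One can compute $c=c(\alpha,\beta)>0$ with the following property. Let $m,n\in\Z$, $B=\max\{|m|,|n|\}$, $\rho\in\Q_{>0}$ and $H\ge\max\{1,h(\rho)\}$. If $\Lambda=m\log\alpha+n\log\beta+\log\rho$ is non-zero, then $\log|\Lambda|>-cH\log(2+B/H)$.
\end{theorem}

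\begin{lemma}\label{lem:baker}
Given a rational $\eps>0$, one can compute $\delta>0$ such that $|\alpha^m\beta^n\rho-1|\ge e^{-\eps B}$ whenever $B=\max\{|m|,|n|\}\ge1/\delta$ and $\rho\in\Q_{>0}$ satisfies $h(\rho)\le\delta B$.
\end{lemma}
\begin{proof}
There are two primes at which the valuations of $\alpha$ and $\beta$ form an invertible $2\times2$ matrix. Hence $h(\alpha^m\beta^n)\ge c'B$ for a computable $c'>0$. Choose $\delta<\min\{c',\eps/2\}$ with $c\delta\log(2+1/\delta)\le\eps/2$. Then $\Lambda\ne0$, and Theorem~\ref{thm:matveev} with $H=\delta B$ gives $|\Lambda|\ge e^{-\eps B/2}$. Finally $|e^\Lambda-1|\ge\min\{1,|\Lambda|\}/2\ge e^{-\eps B}$, because $\eps B/2\ge1$.
\end{proof}

Let $D(s)=\min_{k\in\N}|\beta^s-\alpha^k|$. Then $D(s)\ge1$ for $s\ge1$. Lemma~\ref{lem:baker} with $\rho=1$ gives the classical fact that $D(s)\to\infty$.

Call a subset of $\N$ \emph{rich} if it contains arbitrarily long finite arithmetic progressions. By van der Waerden's theorem \cite{vdw}, if a finite union of sets is rich, then so is one of them.

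\section{Overview of the results}

An \emph{expression} in $d$ variables is a function of $x\in\Z^d$ of the form
\[
f(x)=P_1(\alpha^x)\,Q_1(\beta^x)+P_2(\alpha^x)\,Q_2(\beta^x),
\]
where the $P_i$ and $Q_i$ are Laurent polynomials. A \emph{system} is a finite set of conditions $\sgn f(x)=\sigma$, with $f$ an expression and $\sigma\in\{-1,0,1\}$. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to the following problem.

\begin{problem}\label{prob}
Given multiplicatively independent $\alpha,\beta$ and a system in $d$ variables, decide whether the system has a solution in $\Z^d$.
\end{problem}

\begin{theorem}\label{thm:systems}
There is an algorithm for Problem~\ref{prob}.
\end{theorem}

The proof, in Section~\ref{sec:systems}, sorts large solutions by their approximate direction in $\R^d$. Along a given direction each expression has at most two leading terms, and by Baker's theorem their sum determines its sign. Kronecker's theorem lets us treat the logarithms of the ratios of competing terms as real unknowns, bound only by rational linear relations. Eliminating these unknowns leaves a system in fewer variables. The elimination multiplies inequalities together, which is why expressions must be allowed to contain products.

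\begin{example}
Consider $0<3^b-2^a<2^c$ together with $c<a$. Near the direction $a=c=b\log_23>0$, put $y=c-a$. The conditions become $1<3^b/2^a<1+2^y$ and $y<0$. Eliminating $3^b/2^a$ leaves $1<1+2^y$ and $y<0$. Every solution $y$ of this smaller system extends to infinitely many solutions of the original one.
\end{example}

Section~\ref{sec:functions} proves Theorem~\ref{thm:functions}. In $\M_2$ we can bound both $n$ and $n\log\beta-m\log\alpha$ by powers of $\alpha$. So we can say that a point lies close to a certain planar lattice, and we use this to test whether $(\alpha^b-1)/(\alpha^a-1)$ is an integer. The difficulty is that almost nothing is known about the lattice, so the test has to work for an arbitrary one. This is where van der Waerden's theorem enters.

Section~\ref{sec:alternation} proves Theorem~\ref{thm:alternation}. As in \cite{hs,klnow}, we store the run of a machine in the base-$\alpha$ digits of powers of $\beta$. We also store a pointer from each configuration to the next. Following a pointer needs no extra quantifier block.

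\section{From formulas to systems}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:systems}]
Eliminate the quantifiers of $\Psi$. The sequences $\alpha^n$ and $\beta^n$ are effectively ultimately periodic modulo any fixed integer. So each congruence in $\Psi(\alpha^{\mathbf n},\beta^{\mathbf n})$ is equivalent to a Presburger condition on $\mathbf n$. The input therefore becomes a finite disjunction, in which each disjunct consists of a Presburger condition on $\mathbf n$ (including $\mathbf n\ge0$) and sign conditions on expressions $P(\alpha^{\mathbf n})+Q(\beta^{\mathbf n})$.

After we introduce new variables for its congruences, the Presburger condition is a disjunction of conjunctions of inequalities $a\cdot x>c$ with integer data. Such an inequality is equivalent to $\alpha^{a\cdot x}-\alpha^c>0$. For independent $\alpha,\beta$ we have thus obtained finitely many instances of Problem~\ref{prob}.

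If $\alpha,\beta$ are dependent, factorising them yields an integer $\gamma$ of which both are powers. All our expressions are then Laurent polynomials in $\gamma^x$, and we use the bases $\gamma$ and $\gamma+1$.
\end{proof}

To recover the theorem of \cite{klnow}, replace $t\in\gamma^\N$ by $\exists n\colon t=\gamma^n$, and replace $t\notin\gamma^\N$ by $t<1\lor\exists n\colon\gamma^n<t<\gamma\cdot\gamma^n$. The original quantifiers can then be absorbed into $\Psi$.

\section{Solving systems}\label{sec:systems}

Fix a system $\Sigma$ in $d\ge1$ variables. Let $\mathcal A,\mathcal B\subset\Z^d$ be non-empty finite sets containing the exponent vectors of all the $P_i$ and of all the $Q_i$ in $\Sigma$, respectively. Let $\F$ be the set of linear forms
\[
x\mapsto\big((a-a')+\theta(b-b')\big)\cdot x\qquad(a,a'\in\mathcal A,\ b,b'\in\mathcal B).
\]
A \emph{cell} is a non-empty set consisting of all $v\in\R^d\setminus\{0\}$ at which the forms in $\F$ have prescribed signs. There are finitely many cells, and we can list them.

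\subsection{The reduced systems}

Fix a cell $C$. Its linear span $E$ is the common kernel of the forms in $\F$ that vanish on $C$. Let $W$ be the least rational subspace containing $E$, and let $r=\dim W\ge1$. To compute $W$, take a basis of $E$ with entries in $\Z[\theta]$; the coefficient vectors of the powers of $\theta$ span $W$. By construction,
\begin{equation}\label{eq:hull}
\text{every rational linear form that vanishes on $C$ vanishes on $W$.}
\end{equation}
Extend a basis of $W\cap\Z^d$ to a basis of $\Z^d$. Write the new coordinates as $x=(u,y)\in\Z^r\times\Z^{d-r}$, and identify $W$ with $\R^r$.

From now on $a,b\in\Z^r$ denote $u$-parts of vectors in $\mathcal A$ and $\mathcal B$. Collecting monomials, write $P_i(\alpha^x)=\sum_aP_{i,a}(\alpha^y)\alpha^{a\cdot u}$, and likewise for $Q_i$. Each expression of $\Sigma$ becomes a sum of \emph{terms},
\[
f(u,y)=\sum_{a,b}c_{ab}(y)\,\alpha^{a\cdot u}\beta^{b\cdot u},\qquad c_{ab}=\det(p_a,q_b),
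\]
where
\[
p_a=\big(P_{1,a}(\alpha^y),\,P_{2,a}(\alpha^y)\big),\qquad q_b=\big(-Q_{2,b}(\beta^y),\,Q_{1,b}(\beta^y)\big).
\]
The \emph{profile} of $y$ is the list of the signs of all $c_{ab}$ and of all entries of all $p_a$ and $q_b$, for all expressions of $\Sigma$. Prescribing the profile amounts to a system in $y$.

Take $v\in C$, and call $(a+\theta b)\cdot v$ the \emph{rate} of the term $(a,b)$. The way rates compare does not depend on the choice of $v\in C$. If $a\ne a'$, then $a\cdot v\ne a'\cdot v$. Indeed, otherwise the corresponding form in $\F$ would vanish on all of $C$, contrary to \eqref{eq:hull}. The same holds for $b\ne b'$. Given $y$, the \emph{leading terms} of $f$ are those of greatest rate among the terms with $c_{ab}(y)\ne0$. They depend only on the profile of $y$.

\begin{lemma}\label{lem:two}
An expression has at most two leading terms. If $(a,b)$ and $(a',b')$ are distinct leading terms, then $a\ne a'$. Moreover, from the profile one can compute Laurent polynomials $P,P',Q,Q'$ such that, for all $y$ with that profile,
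\[
\frac{c_{ab}(y)}{c_{a'b'}(y)}=\frac{P(\alpha^y)\,Q(\beta^y)}{P'(\alpha^y)\,Q'(\beta^y)},
\]
and the denominator on the right is non-zero.
\end{lemma}
\begin{proof}
Leading terms have equal rates, so two that share $a$ also share $b$. List them as $(a_1,b_1),\dots,(a_k,b_k)$ with $a_1\cdot v>\dots>a_k\cdot v$. Then $b_1\cdot v<\dots<b_k\cdot v$. For $i<j$ the rate of $(a_i,b_j)$ exceeds the leading rate, so $c_{a_ib_j}=0$. The matrix $(c_{a_ib_j})$ is therefore triangular with non-zero diagonal. Its rank is at most $2$, since $c_{ab}$ is bilinear in $p_a,q_b\in\Q^2$. Hence $k\le2$.

Suppose $k=2$. The vectors $p_{a_1}$ and $q_{b_2}$ are non-zero and have determinant zero, so $q_{b_2}=t\,p_{a_1}$ with $t\ne0$. Here $t$ is the quotient of two corresponding non-zero entries, which the profile identifies. It remains to note that
\[
c_{a_1b_1}=t^{-1}\det(q_{b_2},q_{b_1}),\qquad c_{a_2b_2}=t\,\det(p_{a_2},p_{a_1}).\qedhere
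\]
\end{proof}

Call a profile \emph{admissible} if each condition $\sgn f=\sigma$ of $\Sigma$ is of one of the following kinds.
\begin{itemize}
\item[(A)] $\sigma=0$, and all coefficients $c_{ab}$ of $f$ vanish.
\item[(B)] $\sigma\ne0$, $f$ has a leading term, and all its leading terms have sign $\sigma$.
\item[(C)] $\sigma\ne0$, and $f$ has two leading terms, of opposite signs.
\end{itemize}
Fix an admissible profile $\pi$, and let $J$ index the conditions of kind (C). For $j\in J$, let $(a,b)$ be the leading term of sign $\sigma$ and $(a',b')$ the other one. Put
\[
A_j=a-a',\quad B_j=b-b',\quad g_j(u)=(A_j+\theta B_j)\cdot u\,\log\alpha,\quad \rho_j(y)=-\frac{c_{ab}(y)}{c_{a'b'}(y)}>0.
\]
Each $g_j$ vanishes on $C$. The sum of the two leading terms has sign $\sigma$ exactly when
\begin{equation}\label{eq:critical}
g_j(u)+\log\rho_j(y)>0.
\end{equation}
Let $g=(g_j)_{j\in J}$. A \emph{relation} is a vector $k\in\R^J$ with $\sum_jk_jg_j=0$.

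\begin{lemma}\label{lem:relations}
\begin{itemize}
\item[(i)] A vector $k$ is a relation if and only if $\sum_jk_jA_j=\sum_jk_jB_j=0$.
\item[(ii)] The set $g(\Z^r)$ is dense in $g(\R^r)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The ``if'' direction is clear. The relations are the solutions of a linear system over $\Q(\theta)$. So it suffices to treat a relation $k=\sum_i\theta^ik^{(i)}$ with $k^{(i)}\in\Z^J$. Put $A^{(i)}=\sum_jk_j^{(i)}A_j$ and $B^{(i)}=\sum_jk_j^{(i)}B_j$. Then $\sum_i\theta^i(A^{(i)}+\theta B^{(i)})=0$, and transcendence of $\theta$ gives
\[
A^{(0)}=0,\qquad A^{(i+1)}=-B^{(i)}.
\]
Also $(A^{(i)}+\theta B^{(i)})\cdot v=0$ for all $v\in C$. So by \eqref{eq:hull}, $A^{(i)}=0$ implies $B^{(i)}=0$. By induction on $i$, all these vectors vanish.

(ii) A real combination of the $g_j$ that is integer-valued on $\Z^r$ is a rational form vanishing on $C$. It is zero by \eqref{eq:hull}, so (K2) applies.
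\end{proof}

By (i), the non-negative relations form a rational polyhedral cone. Compute a finite set $G\subset\N^J\setminus\{0\}$ that generates it. The \emph{reduced system} $\Sigma(C,\pi)$, in the $d-r$ variables $y$, says that $y$ has profile $\pi$ and that
\begin{equation}\label{eq:reduced}
\prod_{j\in J}\rho_j(y)^{k_j}>1\qquad\text{for all }k\in G.
\end{equation}
This is again a system. Indeed, by Lemma~\ref{lem:two} each product in \eqref{eq:reduced} has the form $PQ/(P'Q')$, and it exceeds $1$ exactly when $(PP')(QQ')-P'^2Q'^2>0$.

We do not need to know in advance which lists of signs are profiles. We run through all lists satisfying (A)--(C), and omit those for which the construction in Lemma~\ref{lem:two} breaks down. Any remaining list that is not a profile gives an unsolvable system.

\subsection{Lifting and descent}

\begin{lemma}\label{lem:lift}
If a reduced system $\Sigma(C,\pi)$ has a solution, then so does $\Sigma$.
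\end{lemma}
\begin{proof}
Let $y$ be a solution. By the transposition theorem for strict inequalities \cite[Section~7.8]{schrijver}, the inequalities \eqref{eq:critical} for $j\in J$ have a common solution $u\in\R^r$ if and only if $\sum_jk_j\log\rho_j(y)>0$ for every non-zero relation $k\ge0$. This holds by \eqref{eq:reduced}. By Lemma~\ref{lem:relations}(ii), there is a common solution $u_0\in\Z^r$.

Take $v\in C$. By Dirichlet's theorem on simultaneous approximation, there are $t_n\to\infty$ and $w_n\in\Z^r$ with $w_n-t_nv\to0$. Put $u_n=u_0+w_n$. Then $g_j(u_n)\to g_j(u_0)$ for each $j$. At the point $(u_n,y)$, the ratio of any non-leading term to a leading term tends to $0$. So for large $n$ the conditions of kinds (B) and (C) hold at $(u_n,y)$. Those of kind (A) hold for every $u$.
\end{proof}

\begin{lemma}\label{lem:descent}
Given a cell $C$ and a rational $\eps\in(0,1)$, one can compute $\delta>0$ and $M$ with the following property. Let $x$ be a solution of $\Sigma$ with $X=\|x\|\ge M$, and suppose that for each $\ell\in\F$:
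\begin{itemize}
\item if $\ell$ vanishes on $C$, then $|\ell(x)|\le\delta X$;
\item otherwise $|\ell(x)|\ge\eps X$, and $\ell(x)$ has the sign that $\ell$ has on $C$.
\end{itemize}
Then $\Sigma(C,\pi)$ has a solution for some admissible $\pi$.
\end{lemma}
\begin{proof}
All implied constants below are computable and depend only on $\alpha,\beta,\Sigma$ and $C$. We take $M\ge1/\delta$, so that $1\le\delta X$.

Write $x=(u,y)$. The point $x$ is within $O(\delta X)$ of $E\subseteq W$, so $\|y\|=O(\delta X)$. This has two consequences. First, $\ell(u,0)=\ell(x)+O(\delta X)$ for all $\ell\in\F$. Second, every non-zero $c_{ab}(y)$ has height $O(\delta X)$, and so $\log|c_{ab}(y)|=O(\delta X)$.

Let $f$ be an expression of $\Sigma$ that has a leading term. In absolute value, each non-leading term is at most $\exp(-\eps X\log\alpha+O(\delta X))$ times each leading term. Since $\log\alpha>1/2$, we can choose $\delta$ so small that
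\begin{equation}\label{eq:tail}
|\text{sum of the non-leading terms}|<e^{-\eps X/2}\,|\text{any leading term}|.
\end{equation}

We claim that the sum of the leading terms is non-zero and has the sign of $f(x)$. If the leading terms have the same sign, this follows from \eqref{eq:tail}. Otherwise there are two of them, and the ratio of their absolute values is $\alpha^m\beta^n\rho$, where
\[
m=(a-a')\cdot u,\qquad n=(b-b')\cdot u,\qquad h(\rho)=O(\delta X).
\]
Since $a\ne a'$, the corresponding form in $\F$ does not vanish on $C$. So $|m|\ge\eps X/2$ for small $\delta$. Thus $B=\max\{|m|,|n|\}$ satisfies $\eps X/2\le B\le KX$ for a constant $K$. Apply Lemma~\ref{lem:baker} with $\eps/(2K)$ in place of $\eps$. Its hypotheses hold once $\delta$ is computably small and $M$ is computably large. We obtain $|\alpha^m\beta^n\rho-1|\ge e^{-\eps X/2}$, which together with \eqref{eq:tail} proves the claim.

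Since $x$ solves $\Sigma$, the claim shows that the profile $\pi$ of $y$ is admissible and that \eqref{eq:critical} holds for all $j\in J$. Adding these inequalities with weights $k\in G$ gives \eqref{eq:reduced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
We use induction on $d$. For $d=0$ we evaluate rational constants. For $d\ge1$, compute $K\ge1$ such that, for all $x\in\R^d$:
\begin{itemize}
\item $|\ell(x)|\le K\|x\|$ for every $\ell\in\F$;
\item for every $\mathcal G\subseteq\F$, the point $x$ is within $K\max_{\ell\in\mathcal G}|\ell(x)|$ of the common kernel of $\mathcal G$.
\end{itemize}
Put $\eps_0=1/2$. For $0\le i\le|\F|$, choose a positive rational $\eps_{i+1}<\eps_i/K^2$ that is at most each $\delta$ which Lemma~\ref{lem:descent} returns for a cell and $\eps_i$. Let $M\ge1$ exceed all the bounds returned.

Let $x$ be a solution with $\|x\|\ge M$. By the pigeonhole principle, some interval $(\eps_{i+1},\eps_i)$ contains none of the numbers $|\ell(x)|/\|x\|$. Let $\mathcal G$ be the set of $\ell\in\F$ with $|\ell(x)|\le\eps_{i+1}\|x\|$. Its common kernel contains a point $v$ with $\|v-x\|\le K\eps_{i+1}\|x\|<\|x\|$, so $v\ne0$. For $\ell\notin\mathcal G$ we have $|\ell(v)-\ell(x)|<\eps_i\|x\|\le|\ell(x)|$, so $\ell(v)$ and $\ell(x)$ have the same sign. Hence Lemma~\ref{lem:descent} applies to $x$ and the cell of $v$.

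Together with Lemma~\ref{lem:lift}, this shows that $\Sigma$ is solvable if and only if it has a solution with $\|x\|<M$ or one of the finitely many reduced systems is solvable. The reduced systems have fewer than $d$ variables.
\end{proof}

\section{Undecidability of the existential theory of $\M_2$}\label{sec:functions}

In this section, \emph{definable} means existentially definable in $\M_2$. We represent integer variables as differences of natural numbers. Comparisons between rational functions of $\alpha^x$, for $x\in\Z^d$, are definable by clearing denominators. The next lemma provides comparisons that involve $\beta$.

\begin{lemma}\label{lem:cuts}
Let $P,Q$ be Laurent polynomials. The set of $(n,m,x)$ for which $P(\alpha^x)$ and $Q(\alpha^x)$ are positive and $\beta^n\alpha^{-m}>P(\alpha^x)/Q(\alpha^x)$ is definable. The same holds with the last inequality reversed.
\end{lemma}
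\begin{proof}
By (K1), the inequality holds if and only if there are $u,v$ with
\[
\beta^u<\alpha^vQ(\alpha^x)\qquad\text{and}\qquad\beta^{u+n}>\alpha^{v+m}P(\alpha^x).
\]
Moreover, $u$ and $v$ can be taken so large that all exponents are non-negative. Both conditions are linear in powers of $\alpha$ and $\beta$. For the reversed inequality, reverse both.
\end{proof}

\subsection{A family of lattices}

For $k\in\N$ and $\mu=(n,m)$, define
\[
\phi_k(\mu)=\big(n\alpha^{-k},\ \alpha^k(n\log\beta-m\log\alpha)\big).
\]
The lattice $\phi_k(\Z^2)$ has covolume $\log\alpha$. Put $\xi=(0,1)$. For $r\in\Q$ and $\eps=\alpha^{-j}$ with $j\ge1$, let $\Near(k,\mu,r,\eps)$ be the conjunction of
\[
(|r|+1)^2<\eps\alpha^k,\qquad|n|<\eps\alpha^k,\qquad\big|\alpha^k(\beta^n\alpha^{-m}-1)-r\big|<\eps.
\]
The third condition places $\beta^n\alpha^{-m}$ between $1+\alpha^{-k}(r-\eps)$ and $1+\alpha^{-k}(r+\eps)$, and the first makes both bounds positive. So by Lemma~\ref{lem:cuts}, $\Near$ is definable whenever $r$ is a fixed rational function of powers of $\alpha$. The second condition compares an exponent with a power, which Theorem~\ref{thm:main} does not allow.

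\begin{lemma}\label{lem:near}
\begin{itemize}
\item[(i)] If $\Near(k,\mu,r,\eps)$ holds, then $\|\phi_k(\mu)-r\xi\|<2\eps$.
\item[(ii)] Suppose that $\phi_k(\mu_k)\to\zeta$ as $k\to\infty$ along some sequence, and that $\|\zeta-r\xi\|<\eps$. Then $\Near(k,\mu_k,r,\eps)$ holds for all large $k$ in the sequence.
\end{itemize}
\end{lemma}
\begin{proof}
Put $t=\beta^n\alpha^{-m}-1$, so that the second coordinate of $\phi_k(\mu)$ is $\alpha^k\log(1+t)$. In (i) we have $|t|<\alpha^{-k}(|r|+1)<1/2$, and hence $\alpha^k|\log(1+t)-t|\le\alpha^kt^2<\eps$. In (ii) we have $t=O(\alpha^{-k})$, and hence $\alpha^k|\log(1+t)-t|\to0$.
\end{proof}

Put $c=2\alpha^2$ and $\eta=(\log\alpha)/(4c)$. Call $k$ \emph{good} if $\alpha^k\ge2c$ and there are integer pairs $(n_1,m_1)$ and $(n_2,m_2)$ with $0<n_1,n_2\le\alpha^k$ and
\[
1-c\alpha^{-k}<\beta^{n_2}\alpha^{-m_2}<1<\beta^{n_1}\alpha^{-m_1}<1+c\alpha^{-k}.
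\]
This property is definable.

\begin{lemma}\label{lem:good}
\begin{itemize}
\item[(i)] If $k$ is good, then every non-zero vector of $\phi_k(\Z^2)$ has norm at least $\eta$.
\item[(ii)] There are an invertible linear map $\phi\colon\R^2\to\R^2$, an increasing sequence of good $k$, and matrices $U_k\in\mathrm{GL}_2(\Z)$ such that $\phi_k\circ U_k\to\phi$ along this sequence.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The vectors $\phi_k(n_i,m_i)$ have norm at most $2c$. Their first coordinates are positive and their second coordinates have opposite signs, so they are linearly independent. A non-zero lattice vector $\zeta$ is therefore independent of one of them. Taking the determinant gives $\log\alpha\le4c\|\zeta\|$.

(ii) Let $p_i/q_i$ be the convergents of $\theta$. Given a large $i$, choose $k$ with $\alpha^{k-1}<q_{i+1}\le\alpha^k$. The pairs $(q_i,p_i)$ and $(q_{i+1},p_{i+1})$ form a basis of $\Z^2$; let $U_k$ have them as columns. The two numbers $q\theta-p$ have opposite signs, and their absolute values are below $1/q_{i+1}<\alpha^{1-k}$. Hence these pairs witness that $k$ is good. The maps $\phi_k\circ U_k$ are bounded and have determinant $\pm\log\alpha$. Pass to a convergent subsequence.
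\end{proof}

\subsection{A density lemma}

We have no control over the limit $\phi$, so the next lemma is stated for every lattice. Let
\[
S=\Big\{\frac{\alpha^u-\alpha^v}{(\alpha^t-1)^i}\ :\ u,v\in\Z,\ t\ge1,\ i\in\{1,2\}\Big\}.
\]

\begin{lemma}\label{lem:density}
For every lattice $\Gamma\subset\R^2$, the closure of $S\xi+\Gamma$ contains the line through $0$ and some non-zero vector of $\Gamma$.
\end{lemma}
\begin{proof}
Let $T=\R^2/\Gamma$ with the quotient metric, and let $\Omega$ be the closure of the image of $S\xi$ in $T$. Note that $0\in\Omega=-\Omega$. A line through $0$ either contains a non-zero vector of $\Gamma$ or has dense image in $T$. So it suffices to show that $\Omega$ contains the image of some line through $0$.

For $b\in\N$, let $z_b\in T$ be the image of $\alpha^b\xi$. Let $Z$ be the set of $z\in T$ such that $\{b:z_b\in U\}$ is rich for every neighbourhood $U$ of $z$.

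We first show that $\Z z\subseteq\Omega$ for every $z\in Z$. Given $i\ge1$ and $\eps>0$, choose $b$ and $t\ge1$ such that $z_b,z_{b+t},\dots,z_{b+(i-1)t}$ are all within $\eps/i$ of $z$. Their sum is within $\eps$ of $iz$, and it is the image of $r\xi$ for $r=(\alpha^{b+it}-\alpha^b)/(\alpha^t-1)\in S$.

\emph{Case 1: the orders of the points of $Z$ have no common finite bound.} The groups $\Z z$ with $z\in Z$ are then arbitrarily large or infinite. By compactness of $T$ they contain non-zero points $y_n\to0$, and $\Z y_n\subseteq\Omega$. Lift the $y_n$ to vectors tending to $0$, and pass to a subsequence along which their directions converge to some $v$. Every point of $\R v$ is a limit of integer multiples of these vectors. So $\Omega$ contains the image of $\R v$.

\emph{Case 2: the orders are bounded.} Two distinct powers of $\alpha$ are congruent modulo a common multiple of the orders. So some positive integer $h=\alpha^u-\alpha^v$ annihilates $Z$. Fix $i\ge1$, $j\in\N$ and $\eps>0$. Let $U\supseteq Z$ be the open set of all $z$ for which $hz$ is at distance less than $\eps/i^2$ from $0$. The compact set $T\setminus U$ is covered by finitely many open sets, each of which is visited by $z_b$ at a set of times that is not rich. By van der Waerden's theorem, $B=\{b\in\N:z_b\notin U\}$ is not rich.

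There are infinitely many $t>j$ such that $lt-j\notin B$ for all $1\le l<i$. Otherwise the finitely many sets $\{t:lt-j\in B\}$ would cover all large integers. One of them would be rich, and then so would $B$. For such a $t$, put $X=\alpha^t$. As $t\to\infty$,
\[
\frac{X^{i+1}}{(X-1)^2}=\sum_{l=1}^{i-1}(i-l)X^l+i+o(1).
\]
The number $r=h\alpha^{-j}X^{i+1}/(X-1)^2$ lies in $S$. In $T$ we have
\[
r\xi=\sum_{l=1}^{i-1}(i-l)\,hz_{lt-j}+ih\alpha^{-j}\xi+o(1),
\]
and the sum over $l$ is within $\eps$ of $0$. Hence the image of $ih\alpha^{-j}\xi$ lies in $\Omega$. The numbers $\pm ih\alpha^{-j}$ are dense in $\R$, so $\Omega$ contains the image of $\R\xi$.
\end{proof}

\subsection{Divisibility and multiplication}

We use the classical equivalence between $a\mid b$ and $(\alpha^a-1)\mid(\alpha^b-1)$. Pheidas \cite{pheidas}, for example, uses it for a similar purpose.

\begin{proposition}\label{prop:divisibility}
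The relation $\{(a,b)\in\N^2:a\ge1,\ a\mid b\}$ is definable.
\end{proposition}
\begin{proof}
Take $\phi$ from Lemma~\ref{lem:good}, and apply Lemma~\ref{lem:density} to $\Gamma=\phi(2\Z^2)$. We obtain $w\in\Z^2$, with coprime entries, such that $\R\phi(w)$ lies in the closure of $S\xi+\phi(2\Z^2)$. Fix integers $j_0,j_1\ge1$ with $\alpha^{j_0}\ge2(\|\phi(w)\|+1)$ and $4\alpha^{-j_1}\le\eta$. For $a>j_0$ and $b\ge0$, put
\[
N=\alpha^a-1,\qquad M=\alpha^b-1,\qquad\eps_0=\alpha^{j_0-a},\qquad\eps=\alpha^{-(a+b+j_1)}.
\]
Let $\Delta(a,b)$ say that there exist a good $k$, a number $r\in S$, and $\mu_0,\mu_1,\mu_2\in\Z^2$ such that $\mu_0\in2\Z^2$, $\mu_1\notin2\Z^2$, and
\[
\Near(k,\mu_0,r,\eps_0),\qquad\Near(k,\mu_1,Nr,\eps),\qquad\Near(k,\mu_2,Mr,\eps).
\]
This relation is definable.

\emph{Suppose $\Delta(a,b)$ holds.} By Lemma~\ref{lem:near}(i),
\[
\|\phi_k(M\mu_1-N\mu_2)\|<2\eps(M+N)<\eta.
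\]
So $M\mu_1=N\mu_2$ by Lemma~\ref{lem:good}(i). The vector $\omega=\mu_1-N\mu_0$ is non-zero by parity, and
\[
\|\phi_k(\omega)\|<2\eps+2N\eps_0<2\alpha^{j_0}+1.
\]
Let $h$ be the greatest common divisor of the entries of $\omega$. Applying Lemma~\ref{lem:good}(i) to $\omega/h$ gives $h<H:=(2\alpha^{j_0}+1)/\eta$. Since $M\omega=N(\mu_2-M\mu_0)$, we have $N\mid Mh$. Now $\gcd(N,M)=\alpha^{\gcd(a,b)}-1$. If $a\nmid b$, then $\gcd(a,b)\le a/2$, and so $h\ge N/\gcd(N,M)>\alpha^{a/2}$. Therefore $a\mid b$, provided that $\alpha^{a/2}\ge H$.

\emph{Suppose $a\mid b$.} Then $N\mid M$. By the choice of $w$, there are $r\in S$ and $\mu_0\in2\Z^2$ with
\[
\|r\xi-\phi(\mu_0)-\phi(w)/N\|<\eps/(M+N).
\]
Put $\mu_1=w+N\mu_0$ and $\mu_2=(M/N)\mu_1$. Then $\mu_1\notin2\Z^2$, and
\[
\|\phi(\mu_0)-r\xi\|<\frac{\|\phi(w)\|+1}{N}\le\eps_0,\qquad\|\phi(\mu_1)-Nr\xi\|<\eps,\qquad\|\phi(\mu_2)-Mr\xi\|<\eps.
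\]
The matrices $U_k$ preserve $2\Z^2$ and its complement. So by Lemmas~\ref{lem:good}(ii) and~\ref{lem:near}(ii), the pairs $U_k\mu_0,U_k\mu_1,U_k\mu_2$ witness $\Delta(a,b)$ for all large $k$ in the sequence.

Finally, fix an integer $\kappa>j_0$ with $\alpha^{\kappa/2}\ge H$. For $a\ge1$, we have $a\mid b$ if and only if $\Delta(\kappa a,\kappa b)$.
\end{proof}

The last step obtains squaring from divisibility and a growth bound. This idea goes back to Kosovski\u{\i} \cite{kosovskii}.

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Let $x\ge4$. We claim that $z=x(x+1)$ if and only if $z$ is a positive multiple of both $x$ and $x+1$, and there are $k\in\N$ and $s\in\{4,\dots,4\alpha-1\}$ with
\[
s\alpha^k\le x<(s+1)\alpha^k\qquad\text{and}\qquad z<2s^2\alpha^{2k}.
\]
Indeed, these conditions make $z$ a positive multiple of $x(x+1)$ that is less than $2x^2$. Conversely, some $k$ and $s$ satisfy the first pair of inequalities, and then $x(x+1)<(s+1)^2\alpha^{2k}<2s^2\alpha^{2k}$.

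Treating $x<4$ separately, we find that $F(x)=x(x+1)$ is definable. Then so is multiplication, since $2xy=F(x+y)-F(x)-F(y)$.
\end{proof}

The defining formula contains constants that depend on $\alpha$ and $\beta$, and we have shown only that they exist. This suffices for undecidability for each fixed pair of bases.

\section{Undecidability of the $\exists\forall^*$ fragment of $\M_1$}\label{sec:alternation}

For $\gamma\in\{\alpha,\beta\}$ and real $y>0$, let $\lambda_\gamma(y)$ be the largest element of $\gamma^\Z$ not exceeding $y$. Put $\lambda_\gamma(y)=0$ for $y\le0$. On the integers, $\lambda_\gamma$ is a total function whose graph is quantifier-free definable in $\M_1$. We may therefore use $\lambda_\alpha$ and $\lambda_\beta$ in the matrix of an $\exists\forall^*$ sentence, at the cost of one universal variable for each distinct subterm $\lambda_\gamma(\cdot)$. Define
\begin{align*}
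\rem(y)&=y-\lambda_\alpha(y), & \first(y)&=\lambda_\beta(\rem(y)),\\
\nxt(y)&=\lambda_\beta\big(\rem(y)-\first(y)\big), & \data(y)&=\rem(\first(y)).
\end{align*}
Nesting these functions plays the role that nested reads play in the undecidability results for theories of arrays \cite{bms}.

\subsection{The sentence}

Fix $K\ge1$ such that $D(s)\ge2\beta$ for all $s\ge K$. Relative to parameters $A,E,B_0,B_1$, define
\begin{align*}
\Anchor(y)&:\quad y\in\beta^\N\ \land\ y\ge B_0\ \land\ \rem(y)<E,\\
\Node(y)&:\quad y\in\beta^\N\ \land\ y\le B_1\ \land\ \Anchor(\first(y))\ \land\ y\ge\beta^K\first(y).
\end{align*}
Anchors will hold configurations. Each node will point to an anchor and to the next node.

Take a two-counter machine with states $1,\dots,R$, initial configuration $(1,0,0)$ and halting state $R$. Fix $L$ with $\alpha^L>R$. The \emph{code} of a configuration $(q,c_1,c_2)$ is
\[
\alpha^{L+c_1+c_2+1}+\alpha^{L+c_2}+q.
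\]
For $A\in\alpha^\N$, an integer $z$ \emph{represents} the configuration with code $w$ if $Aw<z<A(w+1)$.

Put $U=\lambda_\alpha(z)$ and $V=\lambda_\alpha(z-U)$. Then $z$ represents a configuration with state $q$ if and only if
\[
U\ge\alpha V,\qquad V\ge\alpha^LA,\qquad qA<z-U-V<(q+1)A.
\]
In that case $U/V=\alpha^{c_1+1}$ and $V/A=\alpha^{L+c_2}$. The zero tests are thus $U=\alpha V$ and $V=\alpha^LA$. Changing $c_1$ by $\pm1$ multiplies $U$ by $\alpha^{\pm1}$, and changing $c_2$ by $\pm1$ does the same to both $U$ and $V$. So there are quantifier-free formulas $\mathsf{Init}(z)$, $\mathsf{Halt}(z)$ and $\mathsf{Step}(z,z')$ saying that $z$ represents the initial configuration, that $z$ represents a halting configuration, and that $z,z'$ represent consecutive configurations.

Consider the sentence
\begin{equation}\label{eq:sentence}
\begin{split}
\exists x\,\forall y\colon\ &A\in\alpha^\N\ \land\ \Node(B_1)\ \land\ \mathsf{Init}(\data(B_1))\ \land{}\\
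&\Big(\Node(y)\land\lnot\mathsf{Halt}(\data(y))\ \Rightarrow\ \Node(\nxt(y))\land\mathsf{Step}\big(\data(y),\data(\nxt(y))\big)\Big),
\end{split}
\end{equation}
in which the parameters abbreviate
\[
B_1=\lambda_\beta(x),\quad B_0=\lambda_\beta(x-B_1),\quad E=\lambda_\alpha(x-B_1-B_0),\quad A=x-B_1-B_0-E.
\]
The number of distinct $\lambda$-subterms is bounded independently of the machine.

If \eqref{eq:sentence} holds, then the machine halts. Indeed, the nodes $B_1,\nxt(B_1),\dots$ follow its run until a halting configuration appears. They are positive and strictly decreasing, so one must appear. It remains to prove the converse.

\subsection{Realising a halting run}

We adapt the nested-interval construction of Hieronymi and Schulz \cite[Lemma~3.4]{hs}. For a real $\rho\in(1,2)$, write $y_j=\rho\beta^j$.

\begin{lemma}\label{lem:window}
Let $I\subseteq(1,2)$ be an open interval, let $H\ge1$, and suppose that $12H\beta^{-j_0}<|I|$. Then there are arbitrarily large $J$, each with an integer $m$, such that the interval $W=\big(\alpha^m\beta^{-J},(\alpha^m+H)\beta^{-J}\big)$ lies in $I$ and $\rem(y_j)\ge H$ for all $\rho\in W$ and all $j_0\le j<J$.
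\end{lemma}
\begin{proof}
A \emph{window} of index $j\ge j_0$ is an interval $\big(\alpha^m\beta^{-j},(\alpha^m+H)\beta^{-j}\big)$ whose left endpoint lies in $(1/2,2)$. There are at most two windows of each index. So the union $O$ of all windows has measure at most $4H\beta^{-j_0}<|I|/3$. By (K1), $O$ is dense in $I$. Hence infinitely many connected components of $O$ meet the middle third of $I$, since finitely many would cover all but finitely many of its points. Each of these components lies in $I$.

In each such component choose a window $W$ of least index $J$. The indices so obtained are unbounded. If $\rem(y_j)<H$ for some $\rho\in W$ and $j_0\le j<J$, then $\rho$ lies in the closure of a window of index $j$. That window meets $W$, contrary to the choice of $J$.
\end{proof}

Suppose that the machine halts. Let $w_0,\dots,w_T$ be the codes of its run in reverse order, so that $w_0$ is halting and $w_T$ is initial. Fix a power $F$ of $\alpha$ that exceeds every $w_i+1$, and fix $j_*$ with $\beta^{j_*}>12F$. Below, $y_{n_{-1}}$ is read as $0$.

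\begin{lemma}\label{lem:run}
There are indices $j_*\le a_0<n_0<\dots<a_T<n_T$, with $n_i\ge a_i+K$, and a non-empty open interval $I\subseteq(1,2)$ such that, for all $\rho\in I$ and all $i$:
\begin{itemize}
\item[(i)] $w_i<\rem(y_{a_i})<w_i+1$;
\item[(ii)] $0<\rem(y_{n_i})-y_{a_i}-y_{n_{i-1}}<1$;
\item[(iii)] every $j\in[j_*,n_T]$ other than the chosen indices satisfies $\rem(y_j)\ge F$, and also satisfies $\rem(y_j)\ge\beta y_{a_i}$ if $j\ge a_i+K$.
\end{itemize}
\end{lemma}
\begin{proof}
We choose the indices in increasing order. We maintain an interval $I$, a bound $H\ge F$ and an index $j_0$ with the following properties:
\begin{itemize}
\item $12H\beta^{-j_0}<|I|$;
\item all indices chosen so far are below $j_0$, and (i)--(iii) hold on $I$ for the indices in $[j_*,j_0)$;
\item $H\ge\beta y_{a_i}$ on $I$ for every $a_i$ chosen so far.
\end{itemize}
Initially $I=(1,2)$, $H=F$ and $j_0=j_*$.

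Apply Lemma~\ref{lem:window}. Take $J\ge j_0+K$ so large that $\alpha^m\ge H$, and that $\alpha^m\ge H\beta^s$ for each of the finitely many $s\ge1$ with $D(s)<24\beta H$. This is possible because $\alpha^m\ge\beta^J$. On $W$, the indices in $[j_0,J)$ satisfy (iii), and $\rem(y_J)=y_J-\alpha^m$ runs through $(0,H)$. The next chosen index is $J$, and there are two cases.

\emph{The next index is $a_i$.} Let $I'\subseteq W$ be the interval on which (i) holds. It has length $\beta^{-J}$. Put $H'=2\beta\alpha^m$, so that $H'\ge H$ and $H'\ge\beta y_J$ on $W$.

\emph{The next index is $n_i$.} On $W$, the quantity in (ii) is an affine function of $\rho$, with slope in $(0,\beta^J)$. At the left endpoint this function is negative. At the right endpoint it equals $H-y_{a_i}-y_{n_{i-1}}$, which is at least $y_{a_i}-y_{n_{i-1}}\ge1$. So (ii) holds on an interval $I'\subseteq W$ of length at least $\beta^{-J}$. Put $H'=H$.

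In either case, let $s_0$ be least with $\beta^{s_0}>12H'$, and put $j_0'=J+s_0$. Then $12H'\beta^{-j_0'}<|I'|$. It remains to check (iii) at $j=J+s$ for $1\le s<s_0$. For these $s$ we have $\beta^s\le12H'\le24\beta\alpha^m$.

Write $y_J=\alpha^m+t$ with $0<t<H$. We claim that $t\beta^s<\alpha^mD(s)$. If $D(s)\ge24\beta H$, this follows from $\beta^s\le24\beta\alpha^m$. Otherwise it follows from the choice of $J$. Now let $\alpha^k<\beta^s<\alpha^{k+1}$. By the claim, $y_{J+s}=\alpha^m\beta^s+t\beta^s$ lies between $\alpha^{m+k}$ and $\alpha^{m+k+1}$. Hence
\[
\rem(y_{J+s})\ge\alpha^m(\beta^s-\alpha^k)\ge\alpha^mD(s).
\]
This is always at least $H$, and for $s\ge K$ it is at least $2\beta\alpha^m\ge H'$. So (iii) holds, and we continue with $I'$, $H'$ and $j_0'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternation}]
It remains to show that \eqref{eq:sentence} holds when the machine halts. By (K1), the interval of Lemma~\ref{lem:run} contains some $\rho=\beta^\nu/A$ with $\nu\in\N$ and $A\in\alpha^\N$. Then $Ay_j=\beta^{\nu+j}$ and $\rem(Ay_j)=A\rem(y_j)$. Put
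\[
E=AF,\qquad B_0=Ay_{j_*},\qquad B_1=Ay_{n_T},\qquad x=B_1+B_0+E+A.
\]
Since $A<E$, $2E\le B_0$ and $2B_0\le B_1$, the abbreviations in \eqref{eq:sentence} recover these four parameters from $x$.

By (i)--(iii), the anchors not exceeding $B_1$ are exactly the numbers $Ay_{a_i}$. None of them is a node, because $\first(Ay_{a_i})<E<B_0$. By (ii), we have $\first(Ay_{n_i})=Ay_{a_i}$, so each $Ay_{n_i}$ is a node. Also by (ii), $\nxt(Ay_{n_i})=Ay_{n_{i-1}}$ for $i\ge1$. By (iii), there are no other nodes. Finally, by (i), $\data(Ay_{n_i})$ represents the configuration with code $w_i$. Hence \eqref{eq:sentence} holds.
\end{proof}

\end{document}
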